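\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A necessary and sufficient maximum principle for parabolic systems subject to an avoidance set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Hamilton's maximum principle \cite{H} gives conditions under which a reaction-diffusion equation (PDE) for sections of a vector bundle preserves a closed subset of the bundle. The subset should be invariant under parallel translation, have convex fibers, and be preserved by the ordinary differential equation (ODE) defined by the reaction term. Chow and Lu \cite{CL} allowed the subset to vary in time. They also allowed the ODE to leave it through an \textit{avoidance set}, which the solution of the PDE is known not to meet.

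In this paper we determine \textit{all} closed space-time sets that are preserved subject to a given closed avoidance set (Theorem \ref{main}). The set need not be parallel, convex, smooth, or continuous in space or time. The reaction term may depend nonlinearly on the gradient, and an Osgood condition, which is sharp, replaces Lipschitz continuity in the solution. The criterion is stated in terms of certain pieces of the set, which we call \textit{sheets} and which are defined by topology alone. A set is preserved if and only if its sections can be continued forward in time and its sheets satisfy a pointwise second order inequality. Convexity of the sheets is then a conclusion. For parallel sets we obtain the exact form of the Chow--Lu theorem: the PDE preserves the set if and only if the ODE does and the local \textit{path components} of the fibers are convex (Theorem \ref{parallel}).

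For a fixed subset of $\mathbb R^N$, sufficient conditions go back to Weinberger \cite{W} and to Redheffer and Walter \cite{RW}. Chueh, Conley and Smoller \cite{CCS} proved necessary conditions, convexity among them, for regions with piecewise smooth boundary. Buckdahn, Quincampoix and R\u{a}\c{s}canu \cite{BQR} characterized the fixed closed sets that are viable for a backward stochastic equation. They showed that such sets are convex and applied the criterion to systems with gradient dependence. Among sets depending on the space variable, Kuiper \cite{Ku} treated rectangles, and Kryszewski and Siemianowski \cite{KS} gave an integral criterion for convex fibers and linear autonomous systems. \.{I}\c{s}eri and Zhang \cite{IZ} derived an evolution equation for families with smooth boundary in stochastic control. Cannarsa, Da Prato and Frankowska \cite{CDF} characterized invariant closed subsets of a Hilbert space through the distance function of that space. Beitz \cite{Be} weakened convexity for the Ricci flow by using the second Bianchi identity, which general solutions do not satisfy. We know of no earlier criterion for arbitrary closed subsets of a bundle, and of no converse in the presence of an avoidance set.

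Several of our tools are borrowed. Estimating the distance from the solution to the set is the method of \cite{H} and \cite{CL}; for a viscosity version see \cite{E}. Testing a closed set with exterior balls is Bony's idea \cite{Bo}. The quadratic term in our inequality has the same origin as the extra term in Andrews' tensor maximum principle \cite{An}. The main difficulty lies in the converse, since a general closed set may have very few sections. We deal with it by showing that a solution which starts in a sheet stays, for a short time, in the same sheet.

\section{Main results}

Let $M$ be a closed manifold of positive dimension with smooth metrics $g(t)$, $t\in[0,T]$. Let $V\to M$ be a real vector bundle of finite rank, with a fixed bundle metric and a smooth family of metric connections $\nabla=\nabla(t)$. Write $\Box=\partial_t-\Delta(t)$, both on sections and on functions. Points of $M\times[0,T]$ are written $z=(x,t)$. The fibers of a set $\cP\subset V\times[0,T]$ are $\cP_z=\{v\in V_x:(v,t)\in\cP\}$, and we also denote its points by $(z,v)$. A \textit{section} over $W\subset M\times[0,T]$ is always continuous. It is a section \textit{of} $\cP$ if its values lie in $\cP$.

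Throughout, $\K$ and $\A$ are closed subsets of $V\times[0,T]$. The avoidance set $\A$ may be empty and need not lie in $\K$. We study the PDE
\begin{equation}\label{pde}
\Box\sigma=F(z,\sigma,\nabla\sigma),
\end{equation}
where $F(z,v,A)\in V_x$ is defined and continuous for $v\notin\A_z$ and $A\in T_x^*M\otimes V_x$. We assume that for each compact $\C$ disjoint from $\A$,
\begin{equation}\label{F}
|F(z,v,A)-F(z,w,B)|\le(1+|A|)\,\omega(|v-w|)+L|A-B|\qquad(v,w\in\C_z).
\end{equation}
Here $L$ and $\omega$ depend on $\C$, and $\omega$ is continuous and nondecreasing with $\omega(0)=0$, $\omega(r)\ge r$ and $\int_0^1dr/\omega(r)=\infty$.

A \textit{solution} on $[a,b]$ is a section $\sigma$ over $M\times[a,b]$ which misses $\A$, has $\nabla\sigma$ continuous for $t>a$, and satisfies (\ref{pde}) in the sense of distributions. Classical solutions missing $\A$ are included, but initial data need only be continuous. We say that $\K$ is \textit{preserved subject to} $\A$ if every solution, on any $[a,b]\subset[0,T]$, that lies in $\K$ at time $a$ lies in $\K$ on $[a,b]$.

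Chow and Lu consider the \textit{diagonal case}
\begin{equation}\label{diag}
F(z,v,A)=A(u(z))+f(z,v),
\end{equation}
where $u$ is a time-dependent vector field on $M$. The associated ODE in each fiber is
\begin{equation}\label{ode}
\partial_ts=f(z,s).
\end{equation}
Call $\K$ \textit{parallel} if for each $t$ its slice at time $t$ is invariant under $\nabla(t)$-parallel translation.

\begin{theorem}[Chow--Lu \cite{CL}]\label{CL}
Assume (\ref{diag}), with $u$ smooth and $f$ Lipschitz in $v$. Let $\K$ be parallel with nonempty convex fibers, and let $\A\subset\K$. If every solution of (\ref{ode}) starting in $\K\setminus\A$ stays in $\K$ until it meets $\A$, then $\K$ is preserved subject to $\A$ by classical solutions of (\ref{pde}).
\end{theorem}

Our criterion needs two definitions.

\medskip\noindent\textbf{Tangency.}
A \textit{lower semicontinuous (lsc) family} over $[a,b]$ is a set $\cP\subset V\times[a,b]$ with nonempty closed fibers such that, whenever $v\in\cP_z$ and $z_j\to z$, there are $v_j\in\cP_{z_j}$ with $v_j\to v$. For any section $\tau$, the function $\dist(\tau,\cP)(z)=\dist(\tau(z),\cP_z)$ is then upper semicontinuous.

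Let $z_0=(x_0,t_0)$, $a<t_0\le b$ and $v\in\cP_{z_0}$. A \textit{contact} at $(z_0,v)$ consists of a section $\tau$ and a function $\varphi$, of class $C^2$ in $x$ and $C^1$ in $t$ and defined near $z_0$ for $t\le t_0$, such that
\[
\dist(\tau,\cP)\le\varphi,\qquad \dist(\tau,\cP)(z_0)=|\tau(z_0)-v|=\varphi(z_0)=:r>0.
\]
Put $n=(\tau(z_0)-v)/r$. We say that $\cP$ satisfies the \textit{tangency condition} at $(z_0,v)$ if for every contact there is $B\in T_{x_0}^*M\otimes n^\perp$ such that, at $z_0$,
\begin{equation}\label{tan}
\Box\varphi+r|B|^2\le\ip{n}{\Box\tau-F(z_0,v,\nabla\tau-\nabla\varphi\otimes n-rB)}.
\end{equation}

\noindent\textbf{Sheets.}
A \textit{tube} over $[a,b]$, $a<b$, is a set $\U=\{(z,v):|v-\zeta(z)|<\rho(z)\}$ whose closure misses $\A$. Its center $\zeta$ is a section over $M\times[a,b]$, and its radius $\rho$ is positive and continuous. Consider a tube $\U$ of constant radius $\rho$ whose center $s$ is a section of $\K$. A section over a relatively open set $W\subset M\times[a,b]$ is \textit{admissible} if it is homotopic to $s|_W$ through sections of $\K\cap\U$. Put
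\[
\cS^\circ_z=\{s'(z):s'\text{ is admissible over a neighborhood of }z\},\qquad \cS_z=\overline{\cS^\circ_z}.
\]
We call $\cS$ the \textit{sheet} of $\K$ through $s$ in $\U$. It contains $s$ and lies in $\K$. It is an lsc family, because $\cS^\circ$ has a local section through each of its points. Sheets do not depend on the equation.

\begin{theorem}\label{main}
Let $\K$ and $\A$ be arbitrary closed sets, and let $F$ satisfy (\ref{F}). Then $\K$ is preserved subject to $\A$ if and only if the following two conditions hold.

\smallskip
\textbf{I}. Every section of $\K\setminus\A$ over $M\times\{a\}$, $a<T$, extends to a section of $\K$ over $M\times[a,b]$ for some $b>a$.

\textbf{II}. Every sheet $\cS$, in a tube $\U$ over $[a,b]$, satisfies the tangency condition at all points of $\cS\cap\U$ with $t>a$.

\smallskip\noindent
In that case every sheet has convex fibers.
\end{theorem}

For parallel sets the sheets can be eliminated from the statement.

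\begin{theorem}\label{parallel}
Assume (\ref{F}) and (\ref{diag}), and let $\K$ be parallel. Then $\K$ is preserved subject to $\A$ if and only if the following two conditions hold.

\smallskip
\textbf{III}. Every section over $M\times[a,b]$ which misses $\A$, solves (\ref{ode}), and lies in $\K$ at time $a$, lies in $\K$ on $[a,b]$.

\textbf{IV}. Let $\xi$ be a section of $\K\setminus\A$ over $M\times\{t\}$, $t<T$. Let $O\subset V_x$ be an open ball centered at $\xi(x)$ whose closure misses $\A_{(x,t)}$. Then the path component of $\xi(x)$ in $\K_{(x,t)}\cap O$ is convex.
\end{theorem}

The hypotheses of Theorem \ref{CL} imply \textbf{III} and \textbf{IV}, so that theorem is a special case. If $f$ is defined only on an open set containing $\K$, as in \cite{CL}, add its complement to $\A$.

For instance, let $V=M\times\mathbb R^N$ with the trivial connection, $\A=\emptyset$, and $\K_{(x,t)}=J(t)$. Then \textit{the PDE preserves $\K$ if and only if the ODE does and every path component of $J(t)$, $t<T$, is convex}. Connected components would give a false statement, since the heat equation preserves every continuum that contains no arc. Nor can \textbf{II} be imposed on $\K$ in place of its sheets. The scalar heat equation preserves $\{-1,1\}$, but the contact $\tau=t_0-t$, $\varphi=1$ at $v=-1$ violates (\ref{tan}).

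We finally turn to convex sets that are not parallel. Let $\cP$ be an lsc family with convex fibers and support function $\Psi(z,p)=\sup\{\ip pw:w\in\cP_z\}$. Let $n\in V_{x_0}$ be a unit vector. A \textit{test function} at $(z_0,n)$ is a smooth function $\psi(z,p)$, positively homogeneous of degree one in $p$, such that $\psi\le\Psi$ near $(z_0,n)$ for $t\le t_0$, with equality at $(z_0,n)$. Extend $n$ to $n_y$ by parallel translation along radial geodesics at time $t_0$. We write $\nabla^H\psi$ and $\Delta^H\psi$ for the differential and the Laplacian of $y\mapsto\psi(y,t_0,n_y)$ at $x_0$.

\begin{theorem}\label{support}
(a) Let $\A=\emptyset$, and let the closed set $\K$ be an lsc family over $[0,T]$ with convex fibers. Then $\K$ is preserved if and only if it satisfies the tangency condition at all its points with $t>0$.

(b) Assume (\ref{diag}). An lsc family $\cP$ with convex fibers satisfies the tangency condition at $(z_0,v)\in\cP\setminus\A$ if and only if, for every unit vector $n$, every test function at $(z_0,n)$ with $\partial_p\psi(z_0,n)=v$ satisfies
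\begin{equation}\label{hj}
\partial_t\psi\ge\Delta^H\psi+\nabla^H_u\psi+\ip n{f(z_0,\partial_p\psi)}\quad\text{at }(z_0,n).
\end{equation}
\end{theorem}

Thus in the diagonal case, parallel invariance and the ODE hypothesis are together replaced by one scalar viscosity inequality. As an example, take $F=0$ and the ellipsoids with $\Psi=\ip{Qp}p^{1/2}$, where $Q(z)$ is smooth, symmetric and positive definite. They are preserved exactly when
\[
2\ip{Qp}p\ip{(\Box Q)p}p+|\ip{(\nabla Q)p}p|^2\ge0\quad\text{for all }p.
\]

\section{Estimates for solutions}

Let $E(t,t')$ and $E_0(t,t')$ be the solution operators of $\Box=0$ on sections and on functions. We use the following standard linear facts (see \cite{Fr}). For $t>t'$ the operators have smooth kernels. For continuous $\xi$, the sections $E(t,t')\xi$ depend continuously on $t\ge t'$ in the supremum norm, and likewise for $E_0$. Moreover,
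\[
|E(t,t')\xi|\le E_0(t,t')|\xi|\le\sup|\xi|,\qquad|\nabla E(t,t')\xi|\le C(t-t')^{-1/2}\sup|\xi|.
\]
A Duhamel integral with bounded source is H\"older continuous together with its gradient. A solution on $[a,b]$ satisfies Duhamel's formula starting from any $a'>a$.

\begin{lemma}\label{short}
Let $\C$ be compact and disjoint from $\A$.

(a) There is $c=c(\C)$ such that every solution on $[a,b]$ lying in $\C$ satisfies
\[
|\nabla\sigma|\le c(t-a)^{-1/2},\qquad|\sigma(t)-E(t,a)\sigma(a)|\le c(t-a)^{1/2}.
\]

(b) Let $D\subset D'\subset M$ with $D$ compact and $D'$ open. Let $\zeta$ be a section and $\beta$ a continuous function on $D'\times[a,b]$, and let $\eta>0$. There is $\delta>0$ with the following property. If $\sigma$ is a solution in $\C$ on $[t',t'']\subset[a,b]$, $t''-t'\le\delta$, and $|\sigma-\zeta|\le\beta$ on $D'\times\{t'\}$, then $|\sigma-\zeta|\le\beta+\eta$ on $D\times[t',t'']$.

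(c) Let $\U$ be a tube over $[a,b]$ with center $\zeta$ and radius $\rho$, and let $\eta>0$. There is $\delta>0$ such that every section $\xi$ over $M\times\{t'\}$, $t'\in[a,b)$, with $|\xi-\zeta|\le\rho-\eta$ is the initial value of a solution in $\U$ on $[t',\min(t'+\delta,b)]$.

(d) If $\sigma$ is a solution on $[a,b]$ and $a<a'<b$, there are smooth sections $\sigma_j$ such that $\sigma_j\to\sigma$, $\nabla\sigma_j\to\nabla\sigma$ and $\Box\sigma_j-F(z,\sigma_j,\nabla\sigma_j)\to0$ uniformly on $M\times[a',b]$.
\end{lemma}

\begin{proof}
(a) On $\C$ we have $|F|\le c_0+L|A|$. For $a'>a$, let $N$ be the supremum of $(t-a')^{1/2}|\nabla\sigma|$ over $a'\le t\le\min(a'+\delta,b)$. It is finite, and Duhamel's formula gives $N\le c_1+c_1\delta^{1/2}N$ with $c_1=c_1(\C)$. Fix $\delta$ with $c_1\delta^{1/2}\le1/2$. The gradient bound follows by letting $a'\downarrow a$ if $t\le a+\delta$, and by taking $a'=t-\delta$ otherwise. Inserting it in Duhamel's formula gives the second bound.

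(b) Let $\chi$ be a cutoff function supported in $D'$ and equal to $1$ on $D$. Replacing $\zeta$ by $\chi\zeta$ and $\beta$ by $\chi\beta+(1-\chi)\sup_\C|v|$, we may assume $D=D'=M$. Then
\begin{equation}\label{persist}
|\sigma(t)-\zeta(t)|\le E_0(t,t')\beta(t')+|E(t,t')\zeta(t')-\zeta(t)|+c\delta^{1/2}.
\end{equation}
The right side is $\beta(t)+o(1)$ uniformly as $\delta\to0$.

(c) Let $\tilde F(z,v,A)=F(z,\pi_zv,A)$, where $\pi_z$ is the projection onto the closure of $\U_z$. Then $|\tilde F|\le c_0+L|A|$. Consider the map
\[
\sigma\mapsto E(t,t')\xi+\int_{t'}^tE(t,\theta)\tilde F(\cdot,\sigma,\nabla\sigma)(\theta)\,d\theta
\]
in the norm $\sup(|\sigma|+(t-t')^{1/2}|\nabla\sigma|)$. For small $\delta$ it preserves a ball, with $\delta$ and the radius independent of $\xi$ and $t'$. On this ball the integral has norm $O(\varepsilon^{1/2})$ over $[t',t'+\varepsilon]$. For $t\ge t'+\varepsilon$, the integral and its gradient are uniformly H\"older. So the map is compact, and it is continuous by dominated convergence. Schauder's theorem gives a fixed point. The fixed point satisfies (\ref{persist}) with $\beta=\rho-\eta$ and a uniform $c$. For small $\delta$ it therefore lies in $\U$, where $\tilde F=F$.

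(d) Choose $a''\in(a,a')$. Approximate $\sigma(a'')$, and the source $F(z,\sigma,\nabla\sigma)$ on $[a'',b]$, uniformly by smooth sections. Let $\sigma_j$ solve the linear equation with these data.
\end{proof}

For sufficiently differentiable sections $\tau,\sigma$ with $\varrho=|\tau-\sigma|>0$ and $n=(\tau-\sigma)/\varrho$, differentiating $\sigma=\tau-\varrho n$ gives
\begin{equation}\label{id}
\nabla\sigma=\nabla\tau-\nabla\varrho\otimes n-\varrho\nabla n,\qquad
\Box\varrho+\varrho|\nabla n|^2=\ip n{\Box\tau-\Box\sigma}.
\end{equation}
In particular, \textit{the graph of a smooth solution satisfies the tangency condition}. Indeed, at a contact $\nabla\varrho=\nabla\varphi$ and $\Box\varrho\ge\Box\varphi$, so we can take $B=\nabla n$.

\begin{proposition}\label{distance}
Let $\C$ be compact and disjoint from $\A$, and let $\sigma$ be a solution on $[a,b]$ in the interior of $\C$. Let $d$ be either of the following functions.

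(i) $d=\dist(\sigma,\cP)$, where $\cP$ is an lsc family over $[a,b]$. We assume there is $\eta>0$ such that, whenever $t>a$ and $|w-\sigma(z)|<\eta$, all points of $\cP_z$ nearest to $w$ lie in $\C$ and the tangency condition holds at them.

(ii) $d=|\sigma-\tilde\sigma|$, where $\tilde\sigma$ is another solution in the interior of $\C$.

\noindent Then there is $c'=c'(\C)$ such that for all $\varepsilon>0$,
\begin{equation}\label{G}
G_\varepsilon(d)\le G_\varepsilon\big(\sup_Md(\cdot,a)\big)+c',\qquad\text{where }G_\varepsilon(r)=\int_0^r\frac{d\varrho}{\omega(\varrho)+\varepsilon}.
\end{equation}
\end{proposition}

\begin{proof}
(i) Fix $a'>a$, and let $\tau=\sigma_j$ be given by Lemma \ref{short}(d). For large $j$ it lies in $\C$, is within $\eta$ of $\sigma$, and satisfies $|\Box\tau-F(z,\tau,\nabla\tau)|\le\varepsilon$. Put $d_j=\dist(\tau,\cP)$ and $\kappa(t)=1+L^2/4+\sup_M|\nabla\tau(\cdot,t)|$. For $\lambda>1$, the upper semicontinuous function $G_\varepsilon(d_j)-\lambda\int_{a'}^t\kappa$ attains its maximum $m\ge0$ over $M\times[a',b]$ at some $z_0$.

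Suppose $t_0>a'$. Then $r=d_j(z_0)>0$, and $\tau$ together with $\varphi(t)=G_\varepsilon^{-1}(m+\lambda\int_{a'}^t\kappa)$ is a contact at any nearest point. By (\ref{tan}) and (\ref{F}),
\[
\lambda\kappa(\omega(r)+\varepsilon)=\varphi'(t_0)\le\varepsilon+(1+|\nabla\tau|)\omega(r)+Lr|B|-r|B|^2\le\kappa(\omega(r)+\varepsilon),
\]
which is impossible. So $t_0=a'$. Let $\lambda\downarrow1$, then $j\to\infty$, then $a'\downarrow a$. Lemma \ref{short}(a) bounds the limit of $\int\kappa$, and upper semicontinuity gives $\limsup_{a'\downarrow a}\sup_Md(\cdot,a')\le\sup_Md(\cdot,a)$. This proves (\ref{G}).

(ii) Approximate $\tilde\sigma$ by $\tilde\sigma_j$ as well. Then $\tilde\sigma_j$ is a smooth solution for
\[
F_j(z,v,A)=F(z,v,A)+\Box\tilde\sigma_j-F(z,\tilde\sigma_j,\nabla\tilde\sigma_j).
\]
This reaction term satisfies (\ref{F}) with the same $L$ and $\omega$, and $F_j-F\to0$ uniformly. Apply the preceding argument to $F_j$ and the graph of $\tilde\sigma_j$.
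\end{proof}

Given $\alpha>0$, the Osgood condition provides $\varepsilon$ with $G_\varepsilon(\alpha)>c'+1$. Since $G_\varepsilon(\varepsilon)\le1$, we conclude:
\begin{equation}\label{stab}
\text{if }d\le\varepsilon\text{ at time }a,\text{ then }d<\alpha\text{ on }[a,b].
\end{equation}
So $d$ vanishes if it vanishes initially. Also, solutions are unique and depend uniformly continuously on their initial values.

\section{Proof of Theorem \ref{main}}

We prove sufficiency under the following weaker assumption, which \textbf{I} and \textbf{II} imply by taking $\cP$ to be a sheet.

\begin{lemma}\label{suff}
Suppose that every section of $\K\setminus\A$ over $M\times\{a\}$, $a<T$, extends to a section $s$ of some lsc family $\cP\subset\K$ over some $[a,b]$, $b>a$. Suppose also that, for some $\eta>0$, this $\cP$ satisfies the tangency condition at its points with $t>a$ and $|v-s(z)|<\eta$. Then $\K$ is preserved subject to $\A$.
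\end{lemma}

\begin{proof}
Suppose a solution $\sigma$ starts in $\K$ and leaves it. As $\K$ is closed, there is a last time $a$ up to which $\sigma$ lies in $\K$. Apply the hypothesis to $\sigma(\cdot,a)$. Decrease $\eta$ and $b$ so that $\{|v-s|\le\eta\}$ misses $\A$. Decrease $b$ further so that $\sigma$ is defined and $|\sigma-s|<\eta/4$ on $[a,b]$. If $|w-\sigma(z)|<\eta/4$ and $v\in\cP_z$ is nearest to $w$, then $|v-s(z)|\le2|w-s(z)|<\eta$. By Proposition \ref{distance}(i), $\sigma$ lies in $\cP\subset\K$ on $[a,b]$, a contradiction.
\end{proof}

The next lemma localizes a contact. It does not involve the equation.

\begin{lemma}\label{local}
Let $(\tau,\varphi)$ be a contact at $(z_0,v)$ of an lsc family $\cP$ with convex fibers. For $z$ near $z_0$ with $t\le t_0$, there are points $w(z)\in\cP_z$ such that $|\tau(z)-w(z)|\le\varphi(z)$ and $w(z)\to v$ as $z\to z_0$.
\end{lemma}

\begin{proof}
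Choose $w_1(z)\in\cP_z$ tending to $v$, and let $w_2(z)\in\cP_z$ be nearest to $\tau(z)$. Define $\alpha(z)\ge0$ by $\alpha^3=(|\tau-w_1|^2-\varphi^2)_+$, so that $\alpha\to0$. If $|w_1-w_2|\le\alpha$, take $w=w_2$. Otherwise take $w=(1-\alpha)w_1+\alpha w_2$, for which
\[
|\tau-w|^2=(1-\alpha)|\tau-w_1|^2+\alpha|\tau-w_2|^2-\alpha(1-\alpha)|w_1-w_2|^2\le\varphi^2.
\]
Since $w_2$ is bounded, $w\to v$.
\end{proof}

For the rest of this section, assume that $\K$ is preserved subject to $\A$. Condition \textbf{I} follows from Lemma \ref{short}(c), because the solution itself is an extension. We next obtain convexity from rapidly oscillating initial data.

\begin{lemma}\label{osc}
Let $\U$ be a tube over $[a,b]$ and let $t\in[a,b)$. Let $\Gamma(\mu,\cdot)$, $\mu\in[0,1]$, be a homotopy of sections of $\K\cap\U$ over $M\times\{t\}$. Then for each $x$ the segment from $\Gamma(0,x)$ to $\Gamma(1,x)$ lies in $\K_{(x,t)}$.
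\end{lemma}

\begin{proof}
Let $\theta:\mathbb R\to[0,1]$ be continuous with period $1$, and let $q$ be a Morse function on $M$. Put
\[
\xi_j(y)=\Gamma(\theta(jq(y)),y),\qquad\xi(y)=\int_0^1\Gamma(\theta(\mu),y)\,d\mu.
\]
Away from finitely many points $q$ is a local coordinate, so $\xi_j\to\xi$ weakly$^*$ in $L^\infty$. By Lemma \ref{short}(c), the solutions with initial values $\xi_j$ exist in $\U$ on a common interval. They lie in $\K$, so Lemma \ref{short}(a) gives
\[
\dist\big((E(t+h,t)\xi_j)(x),\K_{(x,t+h)}\big)\le ch^{1/2}
\]
for small $h>0$. The kernel is smooth, so letting $j\to\infty$ gives the same bound for $\xi$. Letting $h\to0$ gives $\xi(x)\in\K_{(x,t)}$, since $\K$ is closed. Finally let $\theta$ approach the indicator function of $[0,\lambda]+\mathbb Z$. Then $\xi(x)$ tends to $(1-\lambda)\Gamma(0,x)+\lambda\Gamma(1,x)$.
\end{proof}

Fix a sheet $\cS$ through $s$, in a tube $\U$ of radius $\rho$ over $[a,b]$.

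\begin{lemma}\label{convex}
The fibers of $\cS^\circ$, and hence those of $\cS$, are convex.
\end{lemma}

\begin{proof}
Let $s_0,s_1$ be admissible over $W$, with homotopies $H_i$ from $s$ to $s_i$. Let $(x,t)\in W$ with $t<b$. Choose a cutoff function $\chi$ on $M$ with $\chi(x)=1$ and $\operatorname{supp}\chi\times\{t\}\subset W$. The homotopies $H_i(\mu\chi(y),y,t)$ extend by $s$ to all of $M$. Join the reverse of the first to the second. By Lemma \ref{osc}, the segment from $s_0(x,t)$ to $s_1(x,t)$ lies in $\K$. By closedness the same holds for $t=b$. These segments also lie in $\U$, so $(1-\lambda)s_0+\lambda s_1$ is admissible over $W$ for each $\lambda\in[0,1]$.
\end{proof}

\begin{lemma}\label{stay}
For $\eta\in(0,\rho)$ there is $\delta>0$ with the following property. Let $t'\in[a,b)$, and let $\xi$ be a section of $\cS^\circ$ over $M\times\{t'\}$ with $|\xi-s|\le\rho-\eta$. Then the solution $\sigma$ with initial value $\xi$ exists and lies in $\cS^\circ$ for $t\in(t',t'+\delta)\cap[a,b]$.
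\end{lemma}

\begin{proof}
Take $\delta$ from Lemma \ref{short}(c), and put $t''=\min(t'+\delta,b)$. For $\theta\in[t',t'']$, let $\sigma^\theta$ equal $s$ on $[t',\theta]$, and on $[\theta,t'']$ let it be the solution with initial value $s(\cdot,\theta)$. This is a section of $\K\cap\U$. If $\theta<\theta'$ are close, then $\sigma^\theta-\sigma^{\theta'}$ is uniformly small on $[\theta,\theta']$ by Lemma \ref{short}(b), and hence on $[\theta',t'']$ by (\ref{stab}). Thus $\sigma^\theta$ is a homotopy between $\sigma^{t''}=s$ and $\sigma^{t'}$.

By Lemma \ref{convex}, the sections $(1-\mu)s(\cdot,t')+\mu\xi$, $\mu\in[0,1]$, lie in $\K$. The solutions with these initial values lie in $\K\cap\U$ on $[t',t'']$. By (\ref{stab}) they form a homotopy from $\sigma^{t'}$ to $\sigma$. So $\sigma$ is admissible over the relative interior of $M\times[t',t'']$.
\end{proof}

We now prove \textbf{II}. Suppose that a contact $(\tau,\varphi_0)$ at $(z_0,v)\in\cS\cap\U$ violates (\ref{tan}) for every $B$. In coordinates $y$ centered at $x_0$, put $\varphi=\varphi_0+|y|^4$. Then $(\tau,\varphi)$ is also such a contact. We will construct a solution that lies in the sheet at $z_0$ and is closer to $\tau(z_0)$ than $v$ is. Only times $t\le t_0$ are considered.

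\smallskip\noindent\textit{Step 1: a differential inequality.}
There are $\gamma>0$ and a neighborhood $\mathcal N\subset\U$ of $(z_0,v)$ with the following property. For $(z,w)\in\mathcal N$ we have $\varrho=|\tau-w|>0$, and with $n=(\tau-w)/\varrho$,
\[
\ip n{\Box\tau-F(z,w,\nabla\tau-\nabla\varphi\otimes n-\varrho B)}-\varrho|B|^2-\Box\varphi\le-3\gamma
\]
for all $B\in T_x^*M\otimes n^\perp$. For large $|B|$ this holds because $F$ grows linearly in its last argument. For bounded $B$ it follows by compactness from the strict inequality at $(z_0,v)$.

Let $\sigma$ be any smooth local section in $\mathcal N$ with $|\Box\sigma-F(z,\sigma,\nabla\sigma)|\le\gamma$. Take $B=\nabla n$ and use (\ref{id}) and (\ref{F}). We find that $e=|\tau-\sigma|-\varphi$ satisfies
\begin{equation}\label{e}
\Box e\le-2\gamma+L|\nabla e|.
\end{equation}

\noindent\textit{Step 2: the initial value.}
Extend $v$ to a local section $\bar v$, and let $w(z)$ be given by Lemma \ref{local}. Choose $\eta>0$, an open coordinate ball $D'$ about $x_0$, and $h_0\in(0,t_0-a)$ so that, for $x$ in a neighborhood of $\overline{D'}$ and $t\in[t_0-h_0,t_0]$,
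\[
\{w:|w-\bar v(z)|\le3\eta\}\subset\mathcal N_z,\qquad|\bar v-s|\le\rho-3\eta,\qquad|w(z)-\bar v(z)|<\eta.
\]
Let $0<h<h_0$ and $t'=t_0-h$. Since $\cS^\circ_z$ is dense in $\cS_z$, each point of $\overline{D'}\times\{t'\}$ has a neighborhood in $M\times\{t'\}$ carrying a section $\xi$ of $\cS^\circ$ with
\begin{equation}\label{xi}
|\xi-\bar v|<\eta,\qquad|\tau-\xi|<\varphi_0+h^2.
\end{equation}
Glue these sections, and the section $s$ on $M\setminus\overline{D'}$, with a partition of unity. By Lemma \ref{convex} the result is a section $\xi$ of $\cS^\circ$ over $M\times\{t'\}$. It satisfies (\ref{xi}) on $D'$ and $|\xi-s|\le\rho-\eta$ on $M$.

Let $\sigma$ be the solution with initial value $\xi$, and put $e=|\tau-\sigma|-\varphi$. For small $h$, Lemma \ref{stay} gives $\sigma(z_0)\in\cS_{z_0}$. Therefore
\begin{equation}\label{epos}
e(z_0)\ge0.
\end{equation}

\noindent\textit{Step 3: the contradiction.}
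Fix a closed ball $D=\{|y|\le R\}\subset D'$ independent of $h$. Apply Lemma \ref{short}(b) with $(\zeta,\beta)=(\bar v,\eta)$ and with $(\zeta,\beta)=(\tau,\varphi_0+R^4/4)$. For small $h$ it gives
\[
|\sigma-\bar v|\le2\eta\ \text{ on }D\times[t',t_0],\qquad e\le-R^4/2\ \text{ on }\partial D\times[t',t_0].
\]
By (\ref{xi}) there is $t''\in(t',t_0-h/2)$ with $e<h^2$ on $D\times\{t''\}$. Approximate $\sigma$ on $[t'',t_0]$ by $\sigma_j$ as in Lemma \ref{short}(d). For large $j$, the function $e_j=|\tau-\sigma_j|-\varphi$ satisfies (\ref{e}) on $D\times[t'',t_0]$. Hence $e_j+\gamma(t-t'')$ attains its maximum on the parabolic boundary. If $\gamma h<R^4/4$ and $j$ is large, this maximum is at most $h^2$. Letting $j\to\infty$ gives
\[
e(z_0)\le h^2-\gamma h/2.
\]
For small $h$ this contradicts (\ref{epos}). This proves \textbf{II} and completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{parallel}}

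Given $z_0$, let $D$ be a small ball about $x_0$ in normal coordinates for $g(t_0)$. At each time $t$, identify $V_y$ with $V_{x_0}$ by $\nabla(t)$-parallel translation along coordinate rays. We call this the \textit{radial trivialization} at $z_0$. It is isometric and smooth in $(y,t)$. A constant section $n$ has $\nabla n=0$, $\Delta n=0$ and $\partial_tn=0$ at $z_0$. Since $\K$ is parallel, $\K_{(y,t)}$ becomes a set $J(t)$ independent of $y$.

\begin{lemma}\label{par}
Let $\cS$ be a sheet through $s$ in a tube $\U$ of radius $\rho$, and suppose that $\cS^\circ$ has convex fibers. Let $O_t$ be the open ball of radius $\rho/2$ about $s(x_0,t)$. If $D$ is small, then $\cS_{(y,t)}\cap O_t$ is independent of $y\in D$.
\end{lemma}

\begin{proof}
Choose $D$ so that $s(y,t)\in O_t$ for all $y\in D$ and all $t$. Then $O_t\subset\U_{(y,t)}$. As $O_t$ is open, it suffices to treat $\cS^\circ$. Let $s'$ be admissible near $(y_1,t_1)$, with $s'(y_1,t_1)\in O_{t_1}$. For $y\in D$ and $t$ near $t_1$, follow the path $\mu\mapsto s((1-\mu)y+\mu y_1,t)$, and then the segment from $s(y_1,t)$ to $s'(y_1,t)$. This path lies in $J(t)\cap O_t$ and depends continuously on $(y,t)$. So $(y,t)\mapsto s'(y_1,t)$ is admissible, and $s'(y_1,t_1)\in\cS^\circ_{(y,t_1)}$ for every $y\in D$.
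\end{proof}

\noindent\textit{Necessity of} \textbf{III}.
Suppose $\K$ is preserved, but a section $\xi$ as in \textbf{III} leaves $\K$. Let $a$ be the last time up to which it lies in $\K$. By Theorem \ref{main}, $\xi(\cdot,a)$ extends to a section $s$ of $\K$. Choose $\rho$ and $b>a$ so that $s$ is the center of a tube of radius $\rho$ over $[a,b]$ and $|\xi-s|<\rho/4$ there. Let $\cS$ be the sheet through $s$. Fix $x_0$ and put $d(t)=\dist(\xi(x_0,t),\cS_{(x_0,t)})$.

Suppose a $C^1$ function $\varphi(t)$ satisfies $\varphi\ge d$ to the left of some $t_0>a$, and $\varphi(t_0)=d(t_0)=r>0$. In the radial trivialization at $z_0$, put $\tau(y,t)=\xi(x_0,t)$. The point of $\cS_{(x_0,t)}$ nearest to $\xi(x_0,t)$ lies in $O_t$. Lemmas \ref{convex} and \ref{par} therefore give $\dist(\tau,\cS)(y,t)\le d(t)$. So $(\tau,\varphi)$ is a contact at the nearest point $v$. As $\ip n{B(u)}=0$, inequality (\ref{tan}) yields
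\[
\varphi'(t_0)\le\ip n{f(z_0,\xi(z_0))-f(z_0,v)}\le\omega(r).
\]
As in Proposition \ref{distance}, it follows that $G_\varepsilon(d(t))-(t-a)$ attains its maximum at $t=a$. Letting $\varepsilon\to0$ gives $d=0$. Since $x_0$ is arbitrary, $\xi$ lies in $\K$ on $[a,b]$, a contradiction.

\medskip\noindent\textit{Necessity of} \textbf{IV}.
Let $R$ be the radius of $O$, and let $\gamma_0,\gamma_1$ be paths in $\K_{(x,t)}\cap O$ starting at $\xi(x)$. The function $y\mapsto\dist(\xi(y),\A_{(y,t)})$ is lower semicontinuous and positive, and it exceeds $R$ at $x$. Hence there is a tube $\U$ over some $[t,b]$, with center $\xi$ independent of time, whose radius equals $R$ near $x$.

Work in the radial trivialization at $(x,t)$. For $y$ near $x$, let $H_i(\cdot,y)$ be the path $\mu\mapsto\xi((1-\mu)y)$ followed by $\gamma_i$. It lies in $\K\cap\U$ if $y$ is close enough to $x$. Cut off and join $H_0$ and $H_1$ as in Lemma \ref{convex}. By Lemma \ref{osc}, the segment between the endpoints of $\gamma_0$ and $\gamma_1$ lies in $\K_{(x,t)}$. It also lies in $O$, and hence in the path component of $\xi(x)$.

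\medskip\noindent\textit{Sufficiency.}
Assume \textbf{III} and \textbf{IV}. We verify the hypothesis of Lemma \ref{suff}. By the theorems of Peano and Osgood, solutions of (\ref{ode}) exist locally, are unique, and depend continuously on $x$ and on the initial time and value. A section of $\K\setminus\A$ at time $a$ thus extends to a section $s$ over $M\times[a,b]$ that solves (\ref{ode}) and misses $\A$. It lies in $\K$ by \textbf{III}. Let $\cS$ be the sheet through $s$ in a tube $\U$ of radius $\rho$.

The values at $z$ of admissible sections lie in the path component of $s(z)$ in $\K_z\cap\U_z$. By \textbf{IV}, and by closedness when $t=b$, the segments between them lie in $\K$. As in Lemma \ref{convex}, $\cS^\circ$ therefore has convex fibers.

Choose $\eta\in(0,\rho/2)$ so that any solution of (\ref{ode}) within $\eta$ of $s$ at a time $t'\in[a,b)$ exists and stays in $\U$ on $[t',b]$. We claim that such a solution stays in $\cS$ if its initial value $w$ lies in $\cS_{(x,t')}$. By continuity we may assume $w=s'(x,t')$ with $s'$ admissible. Take a cutoff function $\chi$ with small support and $\chi(x)=1$. At time $t'$ the sections $s+\mu\chi(s'-s)$, $\mu\in[0,1]$, lie in $\K$ and are within $\eta$ of $s$. By \textbf{III}, their evolutions under (\ref{ode}) form a homotopy in $\K\cap\U$ starting from $s$. This proves the claim.

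Now let $(\tau,\varphi)$ be a contact of $\cS$ at $(z_0,v)$ with $|v-s(z_0)|<\eta$. The convex set $\cS_{z_0}$ lies in the half-space $\{w:\ip n{w-v}\le0\}$. By Lemma \ref{par}, the convex sets $\cS_{(y,t_0)}$ agree with $\cS_{z_0}$ near $v$, so they lie in the same half-space. Thus $\varphi(y,t_0)\ge\ip n{\tau(y,t_0)-v}$, with equality at $x_0$. At $z_0$ we obtain
\begin{equation}\label{space}
\nabla\varphi=\ip n{\nabla\tau},\qquad\Delta\varphi\ge\ip n{\Delta\tau}.
\end{equation}

Let $w_h=w(x_0,t_0-h)$ be given by Lemma \ref{local}. By the claim, the ODE carries $w_h$ to a point $w_h+hf(z_0,v)+o(h)$ of $\cS_{z_0}$. Hence
\begin{gather*}
\varphi(z_0)\le\ip n{\tau(z_0)-w_h-hf(z_0,v)}+o(h),\\
\varphi(x_0,t_0-h)\ge\ip n{\tau(x_0,t_0-h)-w_h}.
\end{gather*}
Subtract, divide by $h$ and let $h\to0$ to get $\partial_t\varphi\le\ip n{\partial_t\tau-f(z_0,v)}$. Together with (\ref{space}), this is (\ref{tan}) with $B=0$. Lemma \ref{suff} now completes the proof.

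\section{Proof of Theorem \ref{support}}

(a) Sufficiency follows from Proposition \ref{distance}(i) with $\cP=\K$. The nearest points are bounded there because $\dist(0,\K)$ is upper semicontinuous.

For necessity we use Michael's theorem \cite{Mi}. It states that a lower semicontinuous map from a metric space to the nonempty closed convex subsets of $\mathbb R^N$ has a continuous selection through any point of its graph. Embed $V$ in a trivial bundle. Then every point of $\K$ lies on a section of $\K$ over $M\times[0,T]$. Let $s$ be such a section through $(z_0,v)$, and let $\U$ be the tube of radius $1$ about $s$. Straight homotopies show that $\cS^\circ=\K\cap\U$. By Lemma \ref{local}, a contact of $\K$ at $(z_0,v)$ is a contact of $\cS$. So \textbf{II} applies to it.

(b) It is enough to check the tangency condition on smooth contacts. Indeed, replace $\tau$ and $\varphi$ by their Taylor polynomials of parabolic degree two, and add $\varepsilon(|y|^2+t_0-t)$ to $\varphi$. This gives a smooth contact. The corresponding tensors $B$ stay bounded as $\varepsilon\to0$, so we can pass to the limit in (\ref{tan}).

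If $(\tau,\varphi)$ is a smooth contact, then $\psi=\ip\tau p-\varphi|p|$ is a test function at $(z_0,n)$ with $\partial_p\psi=v$. For this $\psi$, inequality (\ref{hj}) is (\ref{tan}) with $B=0$.

Conversely, assume the tangency condition, and let $\psi$ be a test function at $(z_0,n)$ with $\partial_p\psi(z_0,n)=v$. In the radial trivialization put $w(z)=\partial_p\psi(z,n)$, so that $\psi(z,n)=\ip{w(z)}n$. For a large constant $r$, all $z$ near $z_0$ with $t\le t_0$, and all unit vectors $p$,
\[
\ip{w(z)}p-\tfrac r2|p-n|^2\le\Psi(z,p).
\]
For $p$ near $n$ this follows from Taylor's formula for $\psi$. For the other $p$ it holds because lower semicontinuity bounds $\Psi$ below.

With $\tau=w+rn$, the inequality reads $\ip\tau p-r\le\Psi(z,p)$. This means that $\dist(\tau,\cP)\le r$, and $p=n$ shows that equality holds at $z_0$. So $(\tau,r)$ is a contact at $(z_0,v)$, and (\ref{tan}) gives
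\[
0\le\ip n{\Box\tau-\nabla_u\tau-f(z_0,v)}.
\]
Since $\ip n\tau=\psi(z,n)+r$, this is (\ref{hj}).

\section{The hypotheses on the reaction term}

The Osgood condition cannot be weakened, even for a fixed half-space and an autonomous equation.

\begin{proposition}
Let $\omega$ be continuous, concave and increasing, with $\omega(0)=0$ and $\int_0^1dr/\omega(r)<\infty$. There is a map $f:\mathbb R^3\to\mathbb R^3$, which on each bounded set has a multiple of $\omega$ as a modulus of continuity, with the following property. All solutions of $s'=f(s)$ preserve a certain closed half-space, but a classical solution of $\Box\sigma=f(\sigma)$ on the circle leaves it.
\end{proposition}

\begin{proof}
On $\mathbb C\times\mathbb R$ put
\[
f(\zeta,\beta)=\Big(\zeta,\ \omega\big((\beta-\big||\zeta|-1\big|)_+\big)\Big),
\]
and take the half-space $\{\beta\le0\}$. Concavity of $\omega$ gives the stated modulus. Consider an ODE solution with $\beta(t_0)=0$. If $|\zeta(t_0)|\ne1$, then $\beta'=0$ near $t_0$. If $|\zeta(t_0)|=1$, then $\beta=o(t-t_0)$ while $|\zeta|-1\ge t-t_0$, so again $\beta'=0$ just after $t_0$. Thus no ODE solution leaves the half-space.

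On the other hand, define $\beta(t)$ by $\int_0^{\beta(t)}dr/\omega(r)=t$. Then $\sigma(x,t)=(e^{ix},\beta(t))$ solves the PDE on $\mathbb R/2\pi\mathbb Z$. It starts in the half-space and leaves it at once.
\end{proof}

Quadratic growth in the gradient must also be excluded from Theorem \ref{main}. The system $\Box\sigma_1=0$, $\Box\sigma_2=-2|\nabla\sigma_1|^2$ implies $\Box(\sigma_2-\sigma_1^2)=0$. It therefore preserves the parabola $\{v_2=v_1^2\}$, whose sheets are not convex.

\end{document}
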